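# k-locally-symmetric spaces for every k: classification and Einstein metrics

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $G$ be a compact connected semisimple Lie group and $H\ne G$ a closed connected subgroup, with $G/H$ almost effective. Let $\mathfrak p=\mathfrak h^\perp$ with respect to $\langle\cdot,\cdot\rangle=-B$, where $B$ is the Killing form. Call $G/H$ **$k$-locally-symmetric** if there is an orthogonal decomposition into irreducible $\mathfrak h$-modules
$$\mathfrak p=\mathfrak p_1\oplus\dots\oplus\mathfrak p_k,\qquad [\mathfrak p_i,\mathfrak p_i]\subset\mathfrak h .$$

### Known results

The case $k=1$ is Cartan's classification, and $k=2$ gives only products. The case $k=3$ (generalized Wallach spaces) was classified by Chen, Kang and Liang [CKL] for simple $G$, and by Nikonorov [N2] in general. Nikonorov [N1] proved that these spaces admit invariant Einstein metrics, which are counted in [LNF, CKL, CN, BF].

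For $k\ge4$ I know of no classification. The proofs for $k=3$ start from the $\mathbb Z_2^2$-grading forced by $[\mathfrak p_1,\mathfrak p_2]\subset\mathfrak p_3$. For $k\geq 4$ the definition supplies no grading.

### New results

**Theorem A.** *Let $G$ be simple. The following are equivalent.*

- (a) *$G/H$ is $k$-locally-symmetric for some $k$, with no one-dimensional summand.*
- (b) *$G/H$ is $k$-locally-symmetric for some $k$, with pairwise inequivalent summands.*
- (c) *$\mathfrak h$ is its own normalizer, and is the fixed algebra of a subgroup $\Gamma\cong\mathbb Z_2^r$ of $\operatorname{Aut}\mathfrak g$.*
- (d) *$(\mathfrak g,\mathfrak h)$ is isomorphic to a pair in lists I–V.*

**I.** In $\mathfrak{su}(N)$: $\mathfrak s(\bigoplus\mathfrak u(n_i))$ with $\sum n_i=N$; $\mathfrak{so}(N)$; and, for even $N$, $\mathfrak{sp}(N/2)$ and $\mathfrak u(N/2)=\mathfrak{so}(N)\cap\mathfrak{sp}(N/2)$.

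**II.** In $\mathfrak{so}(N)$: $\bigoplus\mathfrak{so}(n_i)$ with $\sum n_i=N$ and at most one $n_i=1$; and $\bigoplus\mathfrak u(n_i)$ with $2\sum n_i=N$.

**III.** In $\mathfrak{sp}(N)$: $\bigoplus\mathfrak{sp}(n_i)$ and $\bigoplus\mathfrak u(n_i)$, with $\sum n_i=N$.

**IV.** The subalgebras of maximal rank with the root systems below. A tilde marks short roots, and
$$\mathcal F=\{\emptyset,A_1,2A_1,A_2,A_2{+}A_1,2A_2,A_3,A_4,D_4,D_5\},\qquad \mathcal N=\{4A_1,A_3{+}2A_1,A_5{+}A_1\}.$$

| $G$ | flag manifolds | other spaces |
|---|---|---|
| $G_2$ | $\emptyset$ | $A_1+\tilde A_1$ |
| $F_4$ | $\emptyset,\ \tilde A_1,\ \tilde A_2$ | $4A_1,\ B_2{+}2A_1,\ C_3{+}A_1,\ D_4,\ B_4$ |
| $E_6$ | $\mathcal F$ | $\mathcal N$ |
| $E_7$ | $\mathcal F,\ E_6,\ 3A_1,\ A_3{+}A_1,\ A_5$ | $\mathcal N,\ 2A_3,\ A_7,\ 7A_1,\ D_4{+}3A_1,\ D_6{+}A_1$ |
| $E_8$ | $\mathcal F,\ E_6$ | $\mathcal N,\ 2A_3,\ A_7,\ 8A_1,\ D_4{+}4A_1,\ 2D_4,\ D_6{+}2A_1,\ D_8,\ E_7{+}A_1$ |

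Each entry is one conjugacy class. The embeddings are $4A_1\subset D_4$, $A_3{+}2A_1\subset D_5$, $2A_3\subset D_6$, $A_5{+}A_1\subset E_6$ and $A_7\subset E_7$. In $E_7$, the systems $3A_1$, $A_3{+}A_1$, $A_5$ are those with orthogonal systems $D_4$, $A_3$, $A_2$.

**V.** In $\mathfrak e_7$: $\mathfrak{so}(8)\subset\mathfrak{su}(8)$, with $k=3$. In $\mathfrak e_6$:

- $\mathfrak f_4$ and $\mathfrak{sp}(4)$, with $k=1$;
- $\mathfrak{sp}(3)\oplus\mathfrak{su}(2)$ and $\mathfrak{so}(6)\oplus\mathfrak{so}(2)$ inside $\mathfrak{su}(6)\oplus\mathfrak{su}(2)$, with $k=3$ and $k=4$;
- $\operatorname{diag}\mathfrak{su}(3)\oplus\mathbb R^2\subset\mathfrak{su}(3)^2\oplus\mathfrak{su}(3)$, with $k=10$.

**Theorem B.** *Let $G$ be semisimple and let $G/H$ be $k$-locally-symmetric with pairwise inequivalent summands. Then $(\mathfrak g,\mathfrak h)$ is a direct sum of pairs from Theorem A and pairs $(\mathfrak f\oplus\mathfrak f,\operatorname{diag}\mathfrak f)$ with $\mathfrak f$ simple. Moreover, $G/H$ admits an invariant Einstein metric.*

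**Theorem C.** *Exactly three pairs in Theorem A have $k=4$ and are not flag manifolds:*
$$(\mathfrak e_6,\mathfrak{so}(6)\oplus\mathbb R),\qquad(\mathfrak e_7,\mathfrak{so}(6)^2\oplus\mathbb R),\qquad(\mathfrak e_8,\mathfrak{su}(8)\oplus\mathbb R).$$
*Each of these spaces has exactly two invariant Einstein metrics up to scaling, and the two are isometric.*

Flag manifolds with four summands are treated in [AC, ACS]. So Theorem C completes the classification of invariant Einstein metrics for the spaces of Theorem A with $k=4$. For larger $k$ I prove existence only.

### The hypotheses

For $k=3$, condition (a) omits only the Stiefel manifolds $SO(n+2)/SO(n)$, $n\ge1$, from [CKL]. For general $k$, dropping the hypotheses leads to matrix design problems.

- Let $F$ be simple. The irreducible isotropy submodules of $F^n/\operatorname{diag}F$ are the spaces $v\otimes\mathfrak f$ with $v\perp(1,\dots,1)$. Such a module has its brackets in $\mathfrak h$ exactly when all $|v_j|$ are equal (compare [N2] for $n=4$). So the space is $(n-1)$-locally-symmetric **if and only if a Hadamard matrix of order $n$ exists**.
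- Let $H$ be the centre of $U(n)\subset Sp(n)$. Then $Sp(n)/H$ is $k$-locally-symmetric for some $k$ exactly when the complex symmetric $n\times n$ matrices have an orthogonal basis of unitary matrices.

Elementary abelian 2-groups of automorphisms were classified by Yu [Y]. That classification is not used here; the main point of Theorem A is that (a) implies (c) and (d).

## 2. The weights form a root system

**(c) implies (a).** Decompose the nontrivial eigenspaces of $\Gamma$ into irreducible modules. No summand is trivial, because $\mathfrak h$ is its own normalizer.

**(b) implies (a).** Suppose $z$ spans a summand. Then $\operatorname{ad}z$ kills $\mathfrak h$, and by Schur's lemma it preserves every $\mathfrak p_i$. But $\langle[z,x],y\rangle=\langle z,[x,y]\rangle=0$ for $x,y\in\mathfrak p_i$. So $z$ is central, a contradiction.

Until the end of §4, assume that $\mathfrak g$ is simple and that (a) holds. Put $\mathfrak k_i=\mathfrak h\oplus\mathfrak p_i$.

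Choose Cartan subalgebras $\mathfrak t_{\mathfrak h}\subset\mathfrak t$ of $\mathfrak h\subset\mathfrak g$. Put $\mathfrak a=i\mathfrak t_{\mathfrak h}$ and $n=\dim\mathfrak a$, and identify weights with vectors using $B$. We use the following notation:

- $\Phi$ and $\Psi$ are the root systems of $\mathfrak g$ and $\mathfrak h$, and $\Pi$ is a base of $\Psi$;
- $\Sigma$ is the set of nonzero $\mathfrak a$-weights of $\mathfrak g^{\mathbb C}$, with weight spaces $\mathfrak g_\lambda$ of dimension $m_\lambda$;
- $\mathfrak m=\mathfrak g_0\cap\mathfrak p^{\mathbb C}$, so that $\mathfrak m=0$ exactly when the ranks are equal.

An element of $\mathfrak m$ killed by all simple root vectors of $\mathfrak h$ spans a trivial module, so it vanishes. Hence
$$\dim\mathfrak m\le\sum_{\alpha\in\Pi}(m_\alpha-1).\tag{1}$$

**Lemma 1.** *$\Sigma$ is an irreducible, possibly non-reduced, root system. If $\lambda\in\Sigma$ is a weight of $\mathfrak k_i$, the reflection $s_\lambda$ preserves the weights of $\mathfrak k_i$.*

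*Proof.* The argument is the one familiar from restricted roots. Choose $0\ne x\in\mathfrak g_\lambda$ lying in $\mathfrak h^{\mathbb C}$ or in one $\mathfrak p_i^{\mathbb C}$. Then $[x,\bar x]$ lies in $\mathfrak h^{\mathbb C}\cap\mathfrak g_0=\mathfrak a^{\mathbb C}$, and so equals $B(x,\bar x)\lambda\ne0$. Thus $x,\bar x$ generate an $\mathfrak{sl}_2\subset\mathfrak k_i^{\mathbb C}$ with neutral element $\lambda^\vee$.

This gives integrality and reflection invariance of the weights, with multiplicities, in any $\mathfrak g$-module or $\mathfrak k_i$-module. The weight spaces of a component of $\Sigma$ generate an ideal, so there is only one component. ∎

Let $\lambda\in\Sigma\setminus\Psi$ and $w\in W(\Psi)$. Then $\lambda$ and $w\lambda$ occur in a common summand. The bracket of the corresponding weight vectors is nonzero if $(\lambda,w\lambda)<0$, by $\mathfrak{sl}_2$-theory. It is also nonzero if the ranks are equal and $\lambda+w\lambda\in\Phi$. In either case,
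$$\lambda+w\lambda\in\Psi\cup\{0\}.\tag{2}$$

If $\mathfrak g$ is classical, its defining complex module $V$ is **multiplicity-free** over $\mathfrak h$. Indeed, by (a) the centralizer of $\mathfrak h$ is the centre of $\mathfrak h$, which acts by scalars on each isotypic component. A repeated constituent would give a unitary, orthogonal or symplectic algebra in the centralizer acting non-scalarly. In particular, the largest and smallest weights of $V$, in any lexicographic order, have multiplicity one.

Call the roots of maximal length in $\Sigma$ *long*.

**Lemma 2.** *Every long root $\theta\in\Sigma$ has $m_\theta=1$ and is a long root of $\Phi$.*

*Proof.* Use a lexicographic order with first coordinate $\theta^\vee$, so that $\theta$ is the largest weight of $\mathfrak g$.

*Classical $\mathfrak g$.* Let $\omega_1>\omega_2\ge\cdots$ be the weights of $V$. For $\mathfrak{su}$ and $\mathfrak{sp}$, the equality $m_\theta=1$ follows from the preceding remark.

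For $\mathfrak{so}(N)$ with $N\ge7$, we have $\theta=\omega_1+\omega_2$, and $m_\theta$ is the multiplicity of $\omega_2$. The values of $\theta^\vee$ on $(\omega_1,\omega_2)$ are $(1,1)$ or $(2,0)$. In the first case $s_\theta\omega_2=-\omega_1$, so $m_\theta=1$. In the second case $s_\theta\omega_1=-\omega_1$, so $\omega_1=\theta$ and $\omega_2=0$. Then $V$ has only two nonzero weights and at least $N-3$ trivial constituents, which is impossible.

*Exceptional $\mathfrak g$.* The neutral element $\theta^\vee$ defines a grading $\bigoplus_{|j|\le2}\mathfrak g(j)$ with $\mathfrak g(2)=\mathfrak g_\theta$. If $m_\theta>1$, the tables of weighted Dynkin diagrams [CM, §8.4] leave five possibilities.

| $G$ | orbit | $\mathfrak g(0)$ | $\dim\mathfrak g(1)$ | $\dim\mathfrak g(2)$ | $\dim\mathfrak s$ |
|---|---|---|---|---|---|
| $F_4$ | $\tilde A_1$ | $B_3T_1$ | 8 | 7 | 21 |
| $E_6$ | $2A_1$ | $D_4T_2$ | 16 | 8 | 28 |
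| $E_7$ | $2A_1$ | $D_5A_1T_1$ | 32 | 10 | 45 |
| $E_7$ | $(3A_1)''$ | $E_6T_1$ | 0 | 27 | 78 |
| $E_8$ | $2A_1$ | $D_7T_1$ | 64 | 14 | 91 |

Here $\mathfrak s$ is the largest simple ideal of $\mathfrak g(0)$. It acts faithfully on $\mathfrak g(2)$, where $\mathfrak a$ acts by scalars. Hence $[\mathfrak a,\mathfrak s]=0$, so $\mathfrak s\subset\mathfrak m$ and $n\le2$.

If $n=1$, the table contradicts (1). If $n=2$, we are in the second or third row. Since $\dim\mathfrak g(0)/\mathfrak g_0\le2$, roots orthogonal to $\theta$ have multiplicity one, and so are not long. Thus $\Sigma$ is $A_2$ or $G_2$, and all $m_\lambda\le m_\theta$. This again contradicts (1).

So $\mathfrak g_\theta$ is the root space of one $\beta\in\Phi$. The bracket $[x,\bar x]$ of Lemma 1 is proportional to both $\beta$ and $\theta$, whence $\beta=\theta$. As the only root maximizing $\theta^\vee$, it is a highest root, hence long. ∎

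## 3. Equal rank

### Classical algebras

The subalgebras of maximal rank in a classical algebra are block diagonal [BS]. For $\mathfrak{su}(N)$ they are all in list I. The other cases follow from the next lemma, which does not assume equal rank.

**Lemma 3.** *Let $\mathfrak h$ be a block sum of unitary and orthogonal algebras in $\mathfrak{so}(N)$, or of unitary and symplectic algebras in $\mathfrak{sp}(N)$. If (a) holds, then $\mathfrak h$ is in list II or III.*

*Proof.* Two blocks $\mathfrak{so}(1)$ would give a trivial summand. Suppose that $\mathfrak u(l)$ with $l\ge2$ and $\mathfrak{so}(m)$ with $m\ne2$ both occur. The module $\mathbb R^{2l}\otimes\mathbb R^m$ is irreducible and occurs once in $\mathfrak p$, so it is some $\mathfrak p_i$. But its brackets span $\mathfrak{so}(2l)\oplus\mathfrak{so}(m)\not\subset\mathfrak h$. Since $\mathfrak u(1)=\mathfrak{so}(2)$, this leaves list II. The same argument excludes a pair of blocks $\mathfrak u(l),\mathfrak{sp}(m)$ for all $l,m\ge1$. ∎

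### Exceptional algebras

Let $Q=\mathbb Z\Phi$ and $\bar Q=Q/2Q$. Let $U\subset\bar Q$ be the span of the image of $\Psi$.

In type $E$, give the roots squared length 2 and put $q(x)=|x|^2/2\bmod2$. We use these classical facts [Bo, Ch. VI, §4, Exercises]:

- For $E_6,E_7,E_8$, the quadratic space $\bar Q$ has type $O_6^-,O_7,O_8^+$, and the Weyl group induces its full isometry group.
- The pairs $\pm\alpha$ correspond bijectively to the vectors with $q=1$. The one exception is the nonzero radical vector $\rho$ for $E_7$, which is not the class of a root.

**Proposition 4.** *$\Psi$ consists of all roots whose class lies in $U$.*

*Proof.* Suppose $\alpha_1,\dots,\alpha_s\in\Psi$ and $\gamma\in\Phi$ are mutually orthogonal. Applying (2) with $w=s_{\alpha_1}\cdots s_{\alpha_s}$ gives
$$\lambda=\tfrac12(\gamma+\alpha_1+\dots+\alpha_s)\in\Phi\quad\Longrightarrow\quad\gamma\in\Psi.\tag{3}$$
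When $\lambda\in\Psi$, this holds because $\Psi$ is closed.

*Type $G_2$.* Each nonzero class contains two orthogonal pairs of roots. By (3) with $s=1$, $\Psi$ is a union of such classes. So $\Psi$ is $\emptyset$ or the maximal subsystem $A_1+\tilde A_1$.

*Type $F_4$.* Twelve classes contain one pair of short roots each. The other three nonzero classes contain four orthogonal pairs of long roots each, and together with $0$ they form a plane $P$. By (3), $\Psi$ is a union of classes.

Let $\alpha,\beta\in\Psi$ be incongruent. If one is long, replace it by a congruent root not orthogonal to the other. Then one of $\alpha\pm\beta$ is a root, and this is also true when both are short. So the image of $\Psi\cup\{0\}$ is closed under addition.

*Type $E$.* Let $\gamma$ be a root with $\gamma\equiv\alpha_1+\dots+\alpha_s$, where $\alpha_i\in\Psi$ and $s$ is minimal. Minimality makes the $\alpha_i$ mutually orthogonal, and $q(\gamma)=1$ makes $s$ odd.

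Suppose $s\ge3$. After reordering, $\alpha_1+\alpha_2+\alpha_3$ is congruent to a root $\delta$. This is clear for $s=3$. For $s\ge5$, at most one of the sums $\alpha_1+\alpha_2+\alpha_j$ is congruent to $\rho$.

For $i\le3$, the product $(\delta,\alpha_i)$ is even and $\delta\ne\pm\alpha_i$, so $\delta\perp\alpha_i$. Then $\frac12(\delta+\alpha_1+\alpha_2+\alpha_3)\in Q$ has squared length 2, so it is a root. By (3), $\delta\in\Psi$, contradicting minimality. Hence $s=1$ and $\gamma=\pm\alpha_1$. ∎

Thus $\mathfrak h$ is the fixed algebra of
$$\Gamma=\operatorname{Hom}(\bar Q/U,\{\pm1\}),\tag{4}$$
acting by signs on the root spaces. Conversely, every proper subspace $U$ spanned by roots gives such a subalgebra. It remains to list these subspaces. For $G_2$ this is done.

For $F_4$, the values
$$(\dim U,\dim U\cap P)=(0,0),(1,0),(2,0),(1,1),(2,1),(3,1),(2,2),(3,2)$$
give the entries of list IV in order.

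In type $E$, write $U=U_0\perp R$, where $R=\{u\in\operatorname{rad}U:q(u)=0\}$. Put $d=\dim U_0$ and $j=\dim R$. A nonzero $U$ is spanned by vectors with $q=1$ unless $U_0$ is $0$ or $O_2^+$. Counting these vectors in each component of their non-orthogonality graph gives the following root systems.

| $U_0$ | $j=0$ | $j=1$ | $j=2$ | $j=3$ |
|---|---|---|---|---|
| $O_1$ | $A_1$ | $2A_1$ | $4A_1$ | $8A_1$ |
| $O_2^-$ | $A_2$ | $A_3$ | $D_4$ | |
| $O_3$ | $A_2{+}A_1$ | $A_3{+}2A_1$ | $D_4{+}4A_1$ | |
| $O_4^+$ | $2A_2$ | $2A_3$ | $2D_4$ | |
| $O_4^-$ | $A_4$ | $D_5$ | | |
| $O_5$ | $A_5{+}A_1$ | $D_6{+}2A_1$ | | |
| $O_6^+$ | $A_7$ | $D_8$ | | |
| $O_6^-$ | $E_6$ | | | |
| $O_7$ | $E_7{+}A_1$ | | | |

The space $U$ embeds in $O_{2l}^\pm$ exactly when $U_0$ embeds in $R^\perp/R\cong O_{2l-2j}^\pm$. This means that $d<2l-2j$ or $U_0\cong O_{2l-2j}^\pm$. By Witt's theorem the embedding is unique up to isometry. This gives the whole table for $E_8$, and $\mathcal F\cup\mathcal N$ for $E_6$.

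For $E_7$, regard $\bar Q$ as $\rho^\perp\subset O_8^+$, and apply Witt's theorem to $U+\langle\rho\rangle$.

- If $\rho\notin U$, the embedding condition becomes $d+2j\le6$. This gives $\mathcal F$, $\mathcal N$, $E_6$, $2A_3$ and $A_7$.
- If $\rho\in U$, then $d$ is odd and one component $A_1$ must be deleted from the entry. The remaining roots span $U$ exactly for $3A_1$, $7A_1$, $A_3{+}A_1$, $D_4{+}3A_1$, $A_5$ and $D_6{+}A_1$.

This is list IV. The flag manifolds are the cases where $\Psi$ is a *Levi* subsystem, meaning $\Psi=\Phi\cap\mathbb R\Psi$.

## 4. Smaller rank

Now assume $\mathfrak m\ne0$. By (1) and Lemma 2, $\Psi$ contains a root of multiplicity at least two, and this root is not long. So $\Sigma$ is one of $G_2$, $B_n$ $(n\ge2)$, $C_n$ $(n\ge3)$, $BC_n$ or $F_4$.

### 4.1. The case $\Sigma=G_2$ is impossible

Take a short $\alpha\in\Psi$ and a long $\mu$ with $\mu(\alpha^\vee)=3$. If $\mu\in\Psi$, then $\mathfrak h=\mathfrak g_2$ and every summand is $\mathbb R^7$. No symmetric pair has this isotropy representation.

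Otherwise (2) shows that the long root $\alpha'=\mu+s_\alpha\mu$ lies in $\Psi$, so $\Psi=\{\pm\alpha,\pm\alpha'\}$. Only one summand has long weights. It is $S^3\mathbb C^2\otimes\mathbb C^2$, whose weights have multiplicity one. Hence a short $\lambda\notin\Psi$ also occurs in another summand $\mathfrak p_i$. By Lemma 1, $\mathfrak p_i$ then has the long weight $s_\lambda\alpha'$, a contradiction.

### 4.2. Pairs of orthogonal long roots

Let $\theta_1,\theta_2$ be orthogonal long roots of $\Phi$. Let $\nu$ and $\nu'$ count the roots of $\Phi$ on which $(\theta_1^\vee,\theta_2^\vee)$ takes the values $(1,1)$ and $(1,0)$ respectively. Direct counting gives:

| $\mathfrak g$ | $(\nu,\nu')$ |
|---|---|
| $\mathfrak{su}(N)$ | $(2,2N-8)$ |
| $\mathfrak{sp}(N)$ | $(1,2N-4)$ |
| $\mathfrak{so}(N)$, roots $\epsilon_1\pm\epsilon_2$ | $(N-4,0)$ |
| $\mathfrak{so}(N)$, roots with disjoint supports | $(4,2N-16)$ |
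| $\mathfrak f_4,\ \mathfrak e_6,\ \mathfrak e_7,\ \mathfrak e_8$ | $(5,4),\ (6,8),\ (8,16),\ (12,32)$ |

By Lemma 2 we can also compute these numbers in $\Sigma$, using its standard coordinates $e_i$.

- For $B_n$, the pair $e_1\pm e_2$ has $\nu'=0$.
- For $C_n$ $(n\ge3)$ and $BC_n$ $(n\ge2)$, the pair $2e_1,2e_2$ has $\nu=m_{e_1+e_2}$ and $\nu'=2(n-2)\nu+m_{e_1}>0$. Here $m_{e_1}=0$ for $C_n$.
- For $F_4$ with short multiplicity $m$, we have $(\nu,\nu')=(m+4,4m)$. So $\mathfrak g$ is $\mathfrak e_6,\mathfrak e_7$ or $\mathfrak e_8$, with $m=2,4,8$ respectively.

### 4.3. Classical $\mathfrak g$

Suppose $\Sigma=B_n$. Using low-rank isomorphisms and triality, we may take $\mathfrak g=\mathfrak{so}(N)$ and $e_1=\epsilon_1$. Since the $e_1\pm e_i$ are long roots of $\Phi$, we may then take $e_i=\epsilon_i$ for all $i$.

Suppose $\Sigma=C_n$ or $BC_n$. In $\mathfrak{so}(N)$ with $N\ge7$, the roots $2e_i$ would have disjoint supports. Every nonzero weight of $V$ would then be double, which is impossible. So $\mathfrak g$ is $\mathfrak{su}(N)$ or $\mathfrak{sp}(N)$.

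In all cases the nonzero weights of $V$ are the $\pm e_i$, each with multiplicity one. After changes of sign, the coordinates split into blocks on which $\Psi$ is a standard $A_{l-1}$, $B_l$, $C_l$ or $D_l$. Thus $\mathfrak h$ is a sum of unitary, orthogonal and symplectic algebras. The module $V$ is the sum of their defining modules and at most one trivial line, where $\mathfrak u(l)$ acts on $\mathbb C^l\oplus(\mathbb C^l)^*$.

- For $\mathfrak{so}(N)$ there are no symplectic blocks, and Lemma 3 applies.
- For $\mathfrak{sp}(N)$, constituents of orthogonal type have even multiplicity, so none occurs. Then $V$ has no zero weight and the ranks are equal, a contradiction.
- For $\mathfrak{su}(N)$, let there be $u$ unitary blocks and $v$ other constituents. The centralizer of $\mathfrak h$ has dimension $2u+v-1$, and the centre of $\mathfrak h$ has dimension $u$. So $u+v=1$, and $\mathfrak h$ is in list I.

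### 4.4. Exceptional $\mathfrak g$ forces $\Sigma=F_4$

Type $B_n$ is excluded because $\nu'>0$.

For $C_n$ and $BC_n$ with $n\ge2$, we have
$$\dim\mathfrak m=\dim\mathfrak g-3n-2n(n-1)\nu-2n\,m_{e_1}.$$
For $n=2$ and $G=F_4,E_6,E_7,E_8$, this equals $10,16,31,66$. But (1) gives the upper bounds $8,14,30,62$. For $n\ge3$, the formula for $\nu'$ forces $n=3$ and $G=E_7$ or $E_8$. Then $\dim\mathfrak m=28$ or $47$, against the bounds $21$ and $33$.

For $BC_1$ and $G=G_2,F_4,E_6,E_7,E_8$, the highest-root grading gives
$$(\dim\mathfrak m,m_{e_1})=(3,4),\ (21,14),\ (35,20),\ (66,32),\ (133,56).$$
Only $G_2$ satisfies (1), with $\mathfrak h=\mathfrak{so}(3)$ and $\mathfrak p=\mathbb R^5\oplus\mathbb R^3\oplus\mathbb R^3$. When $k=3$, every $\mathfrak k_i$ is a symmetric subalgebra of $\mathfrak g$. But $\mathfrak g_2$ has no symmetric subalgebra of dimension 8.

### 4.5. The case $\Sigma=F_4$

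The long root spaces generate $\mathfrak{so}_8$, and the weights show that
$$\mathfrak g^{\mathbb C}=\mathfrak{so}_8\oplus\mathfrak m\oplus\bigoplus_{j=1}^3V_j\otimes\mathbb C^m .$$
Here the $V_j$ are the three 8-dimensional modules, and $\mathfrak m$ acts orthogonally on each $\mathbb C^m$.

Let $t_j$ be the number of roots in $\Pi$ that are weights of $V_j$, with $t_1\ge t_2\ge t_3$. Weights of different $V_j$ are never orthogonal, and the Dynkin diagram of $\mathfrak h$ has no cycles. Hence $t_3=0$, $t_2\le1$ and $t_1+t_2\le4$.

The annihilator of $t$ vectors in $\mathfrak{so}_m$ has codimension at most $\sum_{i=1}^t\max(m-i,0)$. So the argument for (1) improves to
$$\dim\mathfrak m\le\sum_j\sum_{i=1}^{t_j}\max(m-i,0).\tag{5}$$
For $m=8,4,2$, the left side is $28,9,2$.

**For $E_8$,** the right side is at most 25, a contradiction.

**For $E_7$,** (5) forces $(t_1,t_2)=(3,1)$, so $\Psi=\tilde D_4$. The long roots are extreme weights of three 35-dimensional summands, and these exhaust $\mathfrak p$. Thus $\mathfrak k_1$ is a symmetric subalgebra of dimension 63. It is $\mathfrak{su}(8)$, and $\mathfrak h=\mathfrak{so}(8)\subset\mathfrak{su}(8)$.

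**For $E_6$,** (5) forces $t_2=1$. So $\Psi$ has a component $\tilde D_4$, $C_4$, $F_4$, $C_3$, $\tilde A_3$ or $\tilde A_2$.

*Components of rank four.* Type $\tilde D_4$ would require three summands of dimension 35, which is impossible. For $C_4$, the remaining long roots give a summand of dimension 42. For $F_4$, there is a summand of dimension 26. In both cases $k=1$.

*Components $C_3$ and $\tilde A_3$.* Choose coordinates in which the long roots are $\pm2e_i$ and $\pm e_0\pm e_1\pm e_2\pm e_3$, and the component lies in $e_0^\perp$. Then $\mathfrak h\subset\mathfrak{su}(6)\oplus\mathfrak{su}(2)$, where $\mathfrak{su}(2)$ has root $2e_0$. The weights of $\mathbb C^6$ are $\pm e_1,\pm e_2,\pm e_3$. So the component is the standard $\mathfrak{sp}(3)$ or $\mathfrak{so}(6)$.

Apply (2) to $\lambda=e_0+e_1+e_2+e_3$. For $C_3$, the conjugate $e_0-e_1-e_2-e_3$ gives $2e_0\in\Psi$. For $\tilde A_3$, if $2e_0$ were in $\Psi$, the conjugate $-e_0+e_1-e_2-e_3$ would give $2e_1\in\Psi$, which is false. So $\mathfrak h$ is $\mathfrak{sp}(3)\oplus\mathfrak{su}(2)$ or $\mathfrak{so}(6)\oplus\mathfrak{so}(2)$.

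*Component $\tilde A_2$.* The orthogonal roots form a long $A_2$. Take it to be the root system of $\mathfrak{sl}(Z)$ in the standard model
$$\mathfrak e_6^{\mathbb C}=\mathfrak{sl}(X)\oplus\mathfrak{sl}(Y)\oplus\mathfrak{sl}(Z)\oplus(X\otimes Y\otimes Z)\oplus(X\otimes Y\otimes Z)^*,\tag{6}$$
where $X,Y,Z$ have dimension three. The other long roots are $\pm(2\varepsilon_a+\eta_b)$. Here the $\eta_b$ are the weights of $Z$, and the $\varepsilon_a$ are those of a 3-dimensional $\tilde A_2$-module.

If $\eta_1-\eta_2\in\Psi$, then $2\varepsilon_1+\eta_1$ and $2\varepsilon_2+\eta_2$ violate (2). The same holds for any other root of $\mathfrak{sl}(Z)$, so $\Psi=\tilde A_2$. Since $X\otimes Y$ has the weight $2\varepsilon_1$, both $X$ and $Y$ are the standard module of $[\mathfrak h,\mathfrak h]$. So $\mathfrak h=\operatorname{diag}\mathfrak{su}(3)\oplus\mathbb R^2$.

This proves that (a) implies (d).

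## 5. The converse, and semisimple groups

We show that every listed $\mathfrak h$ is the fixed algebra of some $\Gamma\cong\mathbb Z_2^r$ and has pairwise inequivalent summands. This gives (b). Then no summand is trivial, so (c) holds as well.

For the block subalgebras, take conjugation by block sign matrices. For unitary blocks in $\mathfrak{so}$ and $\mathfrak{sp}$, add conjugation by the complex structure. For list IV use (4). Inequivalence is automatic in equal rank, and is clear for the modules $\mathbb R^{n_i}\otimes\mathbb R^{n_j}$.

The remaining pairs are symmetric, or are three-summand pairs from [CKL], with two exceptions in $\mathfrak e_6$. We describe these now.

**Four summands.** Let $\mathfrak g=\mathfrak e_6,\mathfrak e_7$ or $\mathfrak e_8$. The highest root defines an involution with fixed algebra $\mathfrak l\oplus\mathfrak{su}(2)$, where $\mathfrak l=\mathfrak{su}(6),\mathfrak{so}(12),\mathfrak e_7$. It commutes with a Chevalley involution. Their common fixed algebra is $\mathfrak h'\oplus\mathfrak{so}(2)$, where $\mathfrak h'=\mathfrak{so}(6),\mathfrak{so}(6)^2,\mathfrak{su}(8)$.

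The complexified complement of $\mathfrak l\oplus\mathfrak{su}(2)$ is $(F\oplus F^*)\otimes\mathbb C^2$. Here $F\not\cong F^*$ is an irreducible $\mathfrak h'$-module of dimension $10,16,28$. So there are four inequivalent summands:
$$\mathfrak p_1=\mathfrak l\ominus\mathfrak h',\quad\mathfrak p_2=\mathfrak{su}(2)\ominus\mathfrak{so}(2),\quad\mathfrak p_3^{\mathbb C}=F_1\oplus F^*_{-1},\quad\mathfrak p_4^{\mathbb C}=F_{-1}\oplus F_1^*.\tag{7}$$
The subscripts on $F$ and $F^*$ are $\mathfrak{so}(2)$-weights.

**Ten summands.** In (6) put $X=Y$, and let $z_1,z_2,z_3$ be a weight basis of $Z$. Let $\Gamma\cong\mathbb Z_2^3$ be generated by the swap of $X$ and $Y$ and by the diagonal sign matrices in $SU(Z)$. Its fixed algebra is $\operatorname{diag}\mathfrak{su}(3)\oplus\mathbb R^2$. With $\{i,j,l\}=\{1,2,3\}$, the summands are:

- $a_i$, the root plane of $\eta_j-\eta_l$;
- $b$, the antidiagonal in $\mathfrak{su}(X)\oplus\mathfrak{su}(Y)$;
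- $c_i$ and $d_i$, the real modules underlying $S^2X\otimes z_i$ and $\Lambda^2X\otimes z_i$.

They are pairwise inequivalent. Theorem A is proved. ∎

**The splitting in Theorem B.** Let $\pi$ be the projection onto a simple ideal $\mathfrak g_1$, and suppose $\pi(\mathfrak h)\ne\mathfrak g_1$. By inequivalence, the nonzero module $\mathfrak q=\mathfrak g_1\ominus\pi(\mathfrak h)\subset\mathfrak p$ is a sum of some of the $\mathfrak p_i$.

Let $x\in\mathfrak h$ be orthogonal to $\mathfrak h\cap\mathfrak g_1$. For $\mathfrak p_i\subset\mathfrak q$ we have $\langle[x,\mathfrak p_i],\mathfrak p_i\rangle=\langle x,[\mathfrak p_i,\mathfrak p_i]\rangle=0$, so $[x,\mathfrak q]=0$. The elements of $\pi(\mathfrak h)$ commuting with $\mathfrak q$ form a proper ideal of $\mathfrak g_1$. Hence $\pi(x)=0$, and $(\mathfrak g_1,\mathfrak h\cap\mathfrak g_1)$ splits off.

After all such factors are removed, $\mathfrak h$ projects onto every simple ideal. The pair is then a sum of pairs $(\mathfrak f^s,\operatorname{diag}\mathfrak f)$ with $s\ge2$. Each has $s-1$ equivalent summands, so $s=2$. ∎

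## 6. Existence of Einstein metrics

By the splitting we may assume that $G$ is simple. Symmetric spaces are Einstein, flag manifolds carry invariant Kähler–Einstein metrics, and the case $k=3$ is [N1]. For the other spaces we use the following result.

**Böhm's theorem** ([B]; see [BK, Theorem B]). *Suppose $\mathfrak h$ is its own normalizer. If the order complex $\Delta$ of the subalgebras strictly between $\mathfrak h$ and $\mathfrak g$ is not contractible, then $G/H$ has an invariant Einstein metric.*

The complex is already known for classical block subgroups [B]. In equal rank it was computed by Rauße, as reported in [BK]. The argument below is self-contained and also covers the two $E_6$-spaces of smaller rank.

Every intermediate subalgebra is the sum of $\mathfrak h$ and some summands, and the minimal ones are the $\mathfrak k_i$. Let $\mathfrak k_I$ be generated by $\mathfrak h$ and the $\mathfrak p_i$ with $i\in I$. Put
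$$\mu(\mathfrak k)=\sum_{I:\ \mathfrak k_I=\mathfrak k}(-1)^{|I|}.$$
By the crosscut theorem [R], $\mu$ is the Möbius function of the lattice of intermediate subalgebras, and $\mu(\mathfrak g)$ is the reduced Euler characteristic of $\Delta$. It suffices to show that $\mu(\mathfrak g)\ne0$.

For a finite family $S$ of vectors in $\mathbb F_2^r$, let $M(S)=\sum(-1)^{|I|-r}$, summed over the spanning subfamilies $I$. If $S$ contains $0$, then $M(S)=0$. For a nonzero $e\in S$,
$$M(S)=M(S\setminus e)+M(S/e),\tag{8}$$
where $S/e$ is the image of $S\setminus e$ in $\mathbb F_2^r/\langle e\rangle$.

By induction, $M$ is nonnegative, ignores repetitions, and does not decrease when nonzero vectors are added. It is positive for every spanning family of nonzero vectors. If all nonzero vectors occur, the Möbius function of the subspace lattice gives $M=2^{r(r-1)/2}$.

Let $S$ be the family of characters of $\Gamma$ on the summands. Call an intermediate subalgebra *full* if $\Gamma$ acts faithfully on it. A subfamily $I$ spans exactly when $\mathfrak k_I$ is full. Therefore
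$$\sum_{\mathfrak k\text{ full}}\mu(\mathfrak k)=(-1)^rM(S)\ne0.\tag{9}$$
In particular, we are done whenever $\mathfrak g$ is the only full subalgebra.

**Orthogonal and symplectic blocks.** Join two blocks if $\mathfrak k$ contains a summand linking them. If $\mathfrak k$ is full, this graph is connected.

In the orthogonal case some block has size different from 2, since $G/H$ is not a flag manifold. Start from it and merge adjacent blocks one at a time. At each step $\mathbb R^m\otimes\mathbb R^{n_j}$ is irreducible under $\mathfrak{so}(m)\oplus\mathfrak{so}(n_j)\subset\mathfrak k$, so $\mathfrak{so}(m+n_j)\subset\mathfrak k$. Hence $\mathfrak k=\mathfrak g$. The symplectic case is the same, starting from any block.

**List IV, with $\Psi$ not Levi.** A subalgebra with root system $\Phi'$ is full exactly when $\mathbb Z\Phi'$ has finite odd index in $Q$. By [BS], every proper such $\Phi'$ has only components of type $A$, except for $E_6+A_2\subset E_8$.

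Suppose $\Psi$ is Levi in $\Phi'$, which is automatic in type $A$. Then $Q/\mathbb Z\Psi$ has only odd torsion. So every root in $\mathbb R\Psi$ lies in $\mathbb Z\Psi+2Q$, and hence in $\Psi$ by Proposition 4. This is a contradiction.

Thus a proper full subalgebra has type $E_6+A_2$, with $\Psi\cap E_6\in\mathcal N$. By list IV, $\Psi$ itself is then $4A_1$, $A_3+2A_1$ or $A_5+A_1$, and $r=5,4,3$ respectively.

The orthogonal systems $D_4,A_3,A_2$ contain $16,4,1$ subsystems of type $A_2$. These count the proper full subalgebras. For each of them, $\mu$ is the product of the values for the two factors. The $A_2$ factor gives $2$. By (9), the $E_6$ factor has absolute value at most $8,2,1$. So the total contribution to (9) has absolute value at most
$$256,\qquad16,\qquad2.$$

A coset $x+U$ contains no root only if $q(u)=(x,u)$ for all $u\in U$. This is impossible when $\Psi\supset A_2$, because $q|_U$ is then not linear. So $M(S)=64$ and $8$ in the last two cases. For $4A_1$, at most $|U^\perp/U|=4$ cosets are missed, and (8) gives $M(S)\ge2^{10}-4\cdot2^6=768$. In all three cases $\mu(\mathfrak g)\ne0$.

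**The ten-summand space.** Let $v_1,v_2,v_3$ be the nonzero characters of the sign group, and let $s$ be that of the swap. The characters of $a_i,c_i,d_i,b$ are $v_i,\ v_i,\ v_i+s,\ s$. All seven nonzero characters occur, so $M(S)=8$.

The form $\langle[\cdot,\cdot],\cdot\rangle$ is nonzero on the triples
$$(a_1a_2a_3),\quad(a_ic_jc_l),\quad(a_id_jd_l),\quad(b\,c_id_i),\quad(c_id_jd_l).$$
The first four follow from the action of $\mathfrak{su}(3)^3$ in (6). For the last, the form on the three spaces $X\otimes X\otimes z_i$ is the polarized determinant. For $T$ symmetric and $K$ skew with axial vector $\kappa$, we have $\det(T+K)=\det T+\kappa^{\mathsf T}T\kappa$, which gives the claim.

A subalgebra containing two members of a triple contains the third. A full $\mathfrak k$ contains summands with two different indices. There are two cases.

- Suppose $b\subset\mathfrak k$. If $\mathfrak k$ contains no $c_i$ or $d_i$, then $\mathfrak k=\mathfrak{su}(3)^3$. Otherwise it contains two of the $d_i$, and the triples give $\mathfrak k=\mathfrak g$.
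- Suppose $b\not\subset\mathfrak k$. Then $\mathfrak k$ contains some $d_i$, hence two of them, say $d_2$ and $d_3$. So it contains $a_1$ and $c_1$. These four characters span only a plane, so $\mathfrak k$ contains a further summand. Each possible further summand generates $b$, a contradiction.

Since $\mu(\mathfrak{su}(3)^3)=-2$, equation (9) gives $\mu(\mathfrak g)=-6$.

**The spaces (7).** The structure constants $[134]$ and $[234]$, computed in §7, are nonzero. So $\mathfrak k_3$ is both minimal and maximal, and $\Delta$ is disconnected.

Theorem B is proved. ∎

## 7. Proof of Theorem C

**The spaces.** With $s$ symplectic blocks, $k=\binom s2$. With $s$ orthogonal blocks, $t$ of them of size 2, $k=\binom s2+\binom t2$. This equals 4 only for $(s,t)=(3,2)$, which is a flag manifold. The other classical pairs are flag manifolds or have $k\le3$.

In list IV, suppose $r\ge3$. Every occurring character belongs to a triple of occurring characters with sum zero, since otherwise its eigenspace generates a proper ideal. Two distinct triples contain at least five characters, so $k\ge5$.

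For $r\le2$, every non-flag entry is symmetric or is a three-summand space of [CKL], except $2A_3\subset E_7$ and $A_7\subset E_8$. Together with list V, this leaves exactly the three spaces (7).

**The equations.** Write an invariant metric as $\sum x_i\langle\cdot,\cdot\rangle|_{\mathfrak p_i}$, and put $D_i=\dim\mathfrak p_i$. Let $[ijl]$ be the sum of $\langle[e,e'],e''\rangle^2$ over orthonormal bases of $\mathfrak p_i,\mathfrak p_j,\mathfrak p_l$. The standard formula for the Ricci eigenvalues (see [BF, §2]) reads
$$r_i=\frac1{2x_i}+\frac1{2D_i}\sum_{j<l}[ijl]\,\frac{x_i^2-x_j^2-x_l^2}{x_ix_jx_l}.$$

Since $[\mathfrak p_1,\mathfrak p_2]=0$, only $[134]$ and $[234]$ can be nonzero. Let $h=12,18,30$ be the Coxeter number of $\mathfrak g$. The Killing forms of $\mathfrak l$ and $\mathfrak{su}(2)$ are $\gamma_1B$ and $\gamma_2B$, with $\gamma_1=\frac12,\frac59,\frac35$ and $\gamma_2=2/h$. Taking traces gives $2[i34]=D_i(1-\gamma_i)$.

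We have $D_1=20,36,70$, $D_2=2$ and $D_3=D_4=2h-4$. Writing $\tau_i=[i34]/D_i$, we obtain
$$\tau_1=\frac16+\frac1h,\qquad\tau_2=\frac12-\frac1h,\qquad\frac{[134]}{D_3}=\frac14,\qquad\frac{[234]}{D_3}=\frac1{2h}.$$

Normalize $x_3+x_4=1$. Put $p=x_3x_4$ and $L=\frac12-\frac{x_1}4-\frac{x_2}{2h}$. Then $p(r_3+r_4)=L$, and the Einstein equations become
$$(x_3-x_4)\Big(\frac1{2x_1}+\frac1{hx_2}-1\Big)=0,\qquad p=P_i:=\frac{\tau_i(1-x_i^2)+Lx_i}{1+2\tau_i}\quad(i=1,2).$$

**There is no solution with $x_3=x_4$.** (For $E_7$ and $E_8$, such metrics fall under Araújo's study [A].) In this case $p=\frac14$, and $p=P_1$ reads
$$\Big(\tau_1+\frac14\Big)x_1^2-\frac{x_1}2+\frac{1-2\tau_1}4=-\frac{x_1x_2}{2h}<0.$$
The quadratic on the left has discriminant $0$, $-\frac1{81}$ or $-\frac1{50}$. So it is nonnegative, a contradiction.

**Solutions with $x_3\ne x_4$.** The first equation gives $x_1=\frac{1+u}2$ and $x_2=\frac{1+u}{hu}$ for some $u>0$. Put $f(u)=16c\,u^2(P_2-P_1)$, with $c=1188,\ 17901,\ 45675$ respectively. Expanding gives
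$$\begin{aligned}
E_6:\quad f&=1584u^4-86u^3-205u^2+280u-33,\\
E_7:\quad f&=23409u^4-3654u^3-644u^2+2870u-221,\\
E_8:\quad f&=58725u^4-14480u^3+3462u^2+4464u-203.
\end{aligned}$$

In each case $f'>0$ on $(0,\infty)$. Indeed, the negative terms of $f'$ are outweighed by its constant term for $u\le\frac3{10}$, and by its leading term for $u\ge\frac3{10}$.

So $u$ is unique, and it determines $x_1$, $x_2$ and the unordered pair $\{x_3,x_4\}$. A solution exists by Theorem B. A Weyl element of the factor $SU(2)$ normalizes $H$ and interchanges $\mathfrak p_3$ and $\mathfrak p_4$. Hence there are exactly two solutions, and they are isometric. ∎
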